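\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{probl}[thm]{Problem}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\NEXP}{\mathsf{NEXP}}
\newcommand{\coNEXP}{\mathsf{coNEXP}}
\newcommand{\one}{\mathbf 1}

\title{\Large The complexity of approximate density inequalities\\ in tournaments and graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear inequalities between subgraph densities are undecidable, for graphs by a theorem of Hatami and Norine and for tournaments by a theorem of Chen, Lin, Ma and Wei. They become decidable once an additive error $\eps$ is allowed: for patterns on $k$ vertices, exhaustive search takes time $2^{O(k^4/\eps^2)}$. We prove that neither exponent can be lowered, for graphs or for tournaments, unless 3SAT on $M$ clauses can be solved in time $2^{M^{1-\delta}}$ for some $\delta>0$. We also prove that for one fixed $k$, with $\eps$ written in binary, the problem is $\NEXP$-complete. It follows unconditionally that no proof system has polynomial-size certificates for all inequalities that hold with a given positive margin.
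\end{abstract}

\section{Introduction}

For a digraph $D$ and a tournament $T$, let $t(D,T)$ be the probability that a uniformly random map $V(D)\to V(T)$ is a homomorphism. A \emph{quantum digraph} is a formal linear combination $f$ of digraphs, and $t(f,T)$ is defined by linearity. The same notation is used for graphs. Lov\'asz~\cite{L} asked the following for graphs.

\begin{probl}\label{p:exact}
Which $f$ have nonnegative density in every host? Is there a general form of certificate for this property?
\end{probl}

Hatami and Norine~\cite{HN} proved that the property is undecidable. Their theorem was extended to weighted graphs by Blekherman, Raymond and Wei~\cite{BRW}, and to tournaments by Chen, Lin, Ma and Wei~\cite{CLMW}. Exact comparison of hypergraph Tur\'an densities is undecidable too~\cite{LL}.

These theorems concern exact comparison, and they leave the approximate problem untouched. Indeed, Lov\'asz and Szegedy~\cite{LS} showed that every valid inequality has a sum-of-squares proof after an arbitrarily small loss. This approximate problem is the one that flag algebra computations~\cite{R} solve. Their cost is the main obstacle in practice: for graphs, calculations on ten vertices are at the edge of what seems feasible~\cite{LV}. It is therefore natural to ask whether this cost is inherent.

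We treat graphs and tournaments together. The word \emph{structure} means either ``tournament'' throughout or ``graph'' throughout, and every result holds under both readings. A \emph{$k$-test} is a function $\phi$ from the structures on $[k]$ to $\mathbb Q\cap[-1,1]$, given as a table. Let $\mu_n(\phi)$ be the minimum, over $n$-vertex structures $G$, of the expected value of $\phi$ on a random sequence of $k$ distinct vertices of $G$. Put
\[
\mu(\phi)=\lim_{n\to\infty}\mu_n(\phi).
\]
Up to scaling, every problem of asymptotically minimizing a rational combination of densities of patterns on at most $k$ vertices has this form. Conversely, $\mu(\phi)$ is the infimum of the density of an explicit quantum digraph or quantum graph; see Subsection~\ref{s:not}.

\begin{probl}\label{p:approx}
Given a $k$-test $\phi$ and a rational $\eps\in(0,1]$, compute $\mu(\phi)$ to within $\eps$. How much time does this require?
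\end{probl}

Write $L$ for the length of the input. One can inspect all structures on $\lceil k^2/\eps\rceil$ vertices, which solves Problem~\ref{p:approx} in time
\begin{equation}\label{e:brute}
2^{O(k^4/\eps^2)}\,L^{O(1)}.
\end{equation}
Our main theorem says that nearly all of the $k^4/\eps^2$ bits in this search can be made to carry an arbitrary instance of satisfiability.

\begin{thm}\label{t:main}
There are constants $C\ge1$, $k_0$ and a rational $\eps_0>0$ with the following property. Let $k\ge k_0$, let $2^{-k^{1/4}}\le\eps\le\eps_0$, and put $Q=k^4/\eps^2$. From a 3-CNF formula $F$ with at most $Q/(\log Q)^C$ clauses one can compute, in time $2^{O(k^2)}$, a $k$-test $\phi$ and a rational $\theta$ such that
\begin{itemize}
\item[-] if $F$ is satisfiable, then $\mu(\phi)\le\theta$;
\item[-] if $F$ is unsatisfiable, then $\mu(\phi)\ge\theta+3\eps$.
\end{itemize}
\end{thm}

The \emph{Satisfiability Hypothesis} of Stearns and Hunt~\cite{SH} states that for no $\delta>0$ can 3SAT on $M$ clauses be solved in time $O(2^{M^{1-\delta}})$. We do not use the stronger Exponential Time Hypothesis, which was recently refuted; see~\cite{B+} for a comparison of the two.

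\begin{cor}\label{c:main}
Assume the Satisfiability Hypothesis, and let $\alpha,\beta\ge0$. Problem~\ref{p:approx} can be solved in time $2^{O(k^\alpha\eps^{-\beta})}L^{O(1)}$ if and only if $\alpha\ge4$ and $\beta\ge2$.
\end{cor}

The lower bound on $\alpha$ already holds for a constant error. In that case the problem can be solved in time $L^{O(\log L)}$, but not in time $L^{(\log L)^{1-\delta}}$ for any $\delta>0$.

In Theorem~\ref{t:main} the size of the patterns grows. Our second theorem fixes it, so that only a bounded number of coefficients vary.

\begin{thm}\label{t:fixed}
For every sufficiently large fixed $k$, the following promise problem is $\NEXP$-complete.
\begin{itemize}
\item[-] {\rm Instance}: a $k$-test $\phi$ and a rational $\eps>0$, written in binary, with $|\mu(\phi)|\ge\eps$.
\item[-] {\rm Output}: ``Yes'' if $\mu(\phi)\le-\eps$, and ``No'' if $\mu(\phi)\ge\eps$.
\end{itemize}
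\end{thm}

This bears on the second question in Problem~\ref{p:exact}, in the range where certificates do exist. A \emph{proof system} is a polynomial-time verifier that accepts a test $\phi$ together with a certificate only if $\mu(\phi)\ge0$.

\begin{cor}\label{c:cert}
Fix a sufficiently large $k$. No proof system has, for all $\eps>0$ and all $k$-tests with $\mu(\phi)\ge\eps$, a certificate of length polynomial in $|\phi|+\log(1/\eps)$. If $\NEXP\ne\coNEXP$, then none has certificates of length polynomial in $|\phi|+1/\eps$.
\end{cor}

We know of no earlier lower bound on the running time for Problem~\ref{p:approx}. Potechin~\cite{P} proved lower bounds for the sum-of-squares method on a particular density problem, whereas ours apply to every algorithm. The hardness results on additive approximation in~\cite{ASS,CHLMX} concern problems where the host graph is the input. Here the input is only the objective, and the host is arbitrary.

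Two limitations should be noted. Corollary~\ref{c:main} is conditional, and for a fixed $k$ we do not determine the optimal power of $1/\eps$ in~\eqref{e:brute}.

\section{Preliminaries, Proof Ideas, and Organization}

\subsection{Notations}\label{s:not}

For distinct vertices $u,v$ of a structure $G$, put $G(u,v)=1$ if $(u,v)$ is an arc or an edge, and $G(u,v)=0$ otherwise. A \emph{kernel} is a measurable function $W:\Omega^2\to[0,1]$ on a probability space, which may have atoms. It must satisfy $W(y,x)=1-W(x,y)$ for tournaments and $W(y,x)=W(x,y)$ for graphs. We define kernels by giving one value from each such pair. The \emph{degree} of $x$ is $d(x)=\int W(x,y)\,dy$.

To \emph{sample} $k$ vertices from $W$, take independent points $x_1,\dots,x_k\in\Omega$, and then set $G(i,j)=1$ with probability $W(x_i,x_j)$, independently for all $i<j$. Let $\phi(W)$ be the expected value of $\phi$ on this sample. A finite structure $G$ defines a kernel $W_G$ on $V(G)$ with the uniform measure, where $W_G(u,v)=G(u,v)$ for $u\ne v$ and $W_G(u,u)=1/2$.

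The following fact is standard, and it gives~\eqref{e:brute}.

\begin{lem}\label{l:sample}
For $n\ge k$ we have $\mu_n(\phi)\le\inf_W\phi(W)\le\mu_n(\phi)+k^2/n$. In particular, $\mu(\phi)=\inf_W\phi(W)$.
\end{lem}

\begin{proof}
Averaging over an $n$-vertex sample of $W$ gives $\mu_n(\phi)\le\phi(W)$. For the other inequality use $W_G$, where $G$ attains $\mu_n(\phi)$. The $k$ sampled points are distinct except with probability at most $\binom k2/n$, and $|\phi|\le1$.
\end{proof}

Here is the connection with Problem~\ref{p:exact}. For a tournament $T$ on $n$ vertices we have $1-2t(\vec K_2,T)=1/n$. So the quantum digraph
\[
f_\phi=\sum_H\phi(H)H+\binom k2\big(1-2\vec K_2\big),
\]
where $H$ ranges over the tournaments on $[k]$, satisfies $t(f_\phi,T)\ge\phi(W_T)$. Letting $n\to\infty$ shows that $\inf_Tt(f_\phi,T)=\mu(\phi)$. For graphs, one expands induced densities into homomorphism densities by inclusion--exclusion.

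We need two auxiliary kinds of host.

\emph{Labelled kernels.} An \emph{$n$-labelled kernel} is a kernel together with a measurable map $\Omega\to[n]$. An \emph{$n$-labelled $m$-test} $\psi$ is a function of a structure on $[m]$ and of the labels of its vertices. Let $\mu^{\rm lab}(\psi)$ be the infimum of its expected value over all $n$-labelled kernels.

\emph{Models.} A \emph{$q$-colouring} of a set assigns an element of $\{0,1\}^q$ to each ordered pair of distinct elements. A \emph{model} $\mathcal M$ is a random $q$-colouring of $\mathbb N$ whose law is invariant under permutations and whose restrictions to disjoint sets are independent. For a function $\psi$ on the $q$-colourings of $[4]$, write $\psi(\mathcal M)$ for its expectation. A map $\chi:[N]^2\to\{0,1\}^q$ gives a model $\mathcal M_\chi$: choose independent uniform $a_i\in[N]$, and give $(i,j)$ the colour $\chi(a_i,a_j)$.

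\subsection{Challenges and proof ideas}

The reductions in~\cite{HN,BRW,CLMW} start from Hilbert's tenth problem and store integers in numbers of parts or of eigenvalues. To match~\eqref{e:brute}, we need to store about one bit in \emph{every pair} of parts of a host with $n\approx k^2/\eps$ parts. A sample sees only $k$ of these parts, and the host is chosen by an adversary.

Suppose first that the parts are labelled. We place a gap instance of 3SAT on the pairs of labels, so that each constraint involves only three labels. A sample then meets a violated constraint with probability at least of order $k^2/n$. Constraints on four labels would be met with probability of order $k^4/n^2$, which is too small. The host could evade the constraints by omitting labels, but this raises the probability of a repeated label, again by order $k^2/n$. This use of the birthday paradox comes from work on unentangled proofs and free games~\cite{ABDFS,AIM}; see also~\cite{MR}.

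It remains to remove the labels. We do not force the host to have any particular form. Instead, the test \emph{decodes} a labelled kernel or a model from whatever host it is given, so that a dishonest host gains nothing. Conditioning on root vertices for such a purpose appears in~\cite{R,HN}. Recognizing parts by their degrees is a standard device for finitely forcible graphons; see~\cite{GKV}.

\subsection{Organization}

Section~\ref{s:3} states the Main Lemma, which describes the two decodings, and derives all our results from it. Section~\ref{s:4} proves the Main Lemma. Appendix~\ref{s:A} places a formula on triples of labels.

\section{Proof of Main Theorems, assuming Main Lemma~\ref{l:main}}\label{s:3}

\begin{lem}[Main Lemma]\label{l:main}\
\begin{enumerate}
\item Let $k$ be sufficiently large, $m=\lfloor k/100\rfloor$ and $n\le2^{2k^{1/4}}$. For every $n$-labelled $m$-test $\psi$ with rational values in $[0,1]$ there is a $k$-test $\phi$ with
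\[
\mu^{\rm lab}(\psi)\le\mu(\phi)\le\mu^{\rm lab}(\psi)+2^{-k^{1/4}}.
\]
Each value of $\phi$ can be computed in time $k^{O(1)}$ with at most one evaluation of $\psi$.
\item For each $q\ge1$ there are an integer $k$ and a rational $\kappa>0$ as follows. From a function $\psi$ on the $q$-colourings of $[4]$, with rational values in $[-1,1]$, one can compute in polynomial time a $k$-test $\phi$ such that
\begin{enumerate}
\item if $\psi(\mathcal M)\ge0$ for every model, then $\mu(\phi)\ge0$;
\item $\mu(\phi)\le\kappa N^{-8q}\,\psi(\mathcal M_\chi)$ for every $N$ and every $\chi:[N]^2\to\{0,1\}^q$.
\end{enumerate}
\end{enumerate}
\end{lem}

\subsection{Proof of Theorem~\ref{t:main}}

A \emph{triple system} on $[n]$ is a collection of 3-subsets of $[n]$, called \emph{constraints}, each with a list of forbidden structures on it. We require that each label lie in at most $2n$ constraints. A structure on $[n]$ \emph{violates} a constraint if it induces a forbidden structure there. The next lemma is derived from Dinur's PCP theorem in Appendix~\ref{s:A}.

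\begin{lem}\label{l:route}
There are constants $C_0,\Lambda\in\mathbb N$ and a rational $\gamma\in(0,1]$ as follows. Given a 3-CNF formula $F$ with $M\ge2$ clauses and an integer $s$ with $s^2\ge C_0M(\log M)^{C_0}$, one can construct in time $s^{O(1)}$ a triple system on $[n]$, where $n=\Lambda s$, with two properties. If $F$ is satisfiable, some structure violates no constraint. If $F$ is unsatisfiable, every structure violates at least $\gamma n^2$ constraints.
\end{lem}

For this system define the $n$-labelled $m$-test
\begin{align*}
\psi={}&\tfrac12\,\one[\text{two vertices have the same label}]\\
&+\tfrac12\,\one[\text{three vertices with distinct labels violate a constraint}].
\end{align*}
Let $\pi$ be the probability that $m$ independent uniform elements of $[n]$ are not all distinct, and put $c=\gamma/320$.

\begin{lem}\label{l:birthday}
Suppose that $m\ge6$ and $m^2\le cn$. If $F$ is satisfiable, then $\mu^{\rm lab}(\psi)\le\pi/2$. If $F$ is unsatisfiable, then $\mu^{\rm lab}(\psi)\ge\pi/2+cm^2/n$.
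\end{lem}

\begin{proof}
If $G$ violates no constraint, then $W_G$ with the identity labelling has value $\pi/2$.

Now let $F$ be unsatisfiable, and take any labelled kernel. Let $p_a$ be the measure of label $a$. The probability that all $m$ labels are distinct is $m!\,e_m(p)$, where $e_m$ is the elementary symmetric polynomial. This is a Schur-concave function of $p$~\cite[Chapter 3]{MOA}. In particular, a label is repeated with probability at least $\pi$. Put $D=\{a:p_a<1/(2n)\}$.

\medskip\noindent\emph{Case 1: $|D|\ge\gamma n/4$.} Let $r=\lceil\gamma n/4\rceil\le n/2$. Let $p'$ be the probability vector with $r$ entries equal to $1/(2n)$ and all other entries equal to each other. Then $p$ majorizes $p'$. To see this, average the $r$ smallest entries of $p$, average the remaining entries, and then mix with the uniform vector. Moreover,
\[
\max_ap'_a\le\frac2n,\qquad \sum_a(p'_a)^2\ge\frac1n+\frac r{4n^2}\ge\frac{1+\gamma/16}{n}.
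\]
Under $p'$, two given pairs of vertices both have equal labels with probability at most $4/n^2$. There are at most $m^4/8$ choices of two pairs. By Schur-concavity, Bonferroni's inequality and $\pi\le\binom m2/n$, a label is repeated with probability at least
\[
\binom m2\frac{1+\gamma/16}{n}-\frac{m^4}{2n^2}
\ge\pi+\frac{m^2}{n}\Big(\frac\gamma{64}-\frac{m^2}{2n}\Big)
\ge\pi+\frac{\gamma m^2}{128n}.
\]
This gives the required bound.

\medskip\noindent\emph{Case 2: $|D|<\gamma n/4$.} At most $\gamma n^2/2$ constraints meet $D$. For a constraint $e$ disjoint from $D$, let $v_e$ be the probability that three vertices, conditioned to have the labels in $e$, violate it. Choose one conditioned point for every label outside $D$, sample the structure on these points, and extend it arbitrarily to $[n]$. The result violates at least $\gamma n^2$ constraints, so
\[
\sum_{e\cap D=\emptyset}v_e\ge\gamma n^2/2.
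\]

In the $m$-vertex sample, discard the vertices with labels in $D$. Keep each vertex with label $a\notin D$ independently with probability $1/(2np_a)$. A vertex is then kept with label $a$ with probability exactly $1/(2n)$. Let $X$ count the 3-sets of kept vertices that violate a constraint. Then
\[
\E X=\frac{m(m-1)(m-2)}{(2n)^3}\sum_ev_e\ge\frac{\gamma m^3}{32n}.
\]

Condition on a particular 3-set $S$ being counted, and on its labels. The 3-sets disjoint from $S$ contribute at most $\E X$ in expectation. At most $3m$ sets share two or more vertices with $S$. At most $3\binom m2$ sets share exactly one vertex with $S$, and each is counted with probability at most $2\cdot2n/(2n)^2=1/n$. Hence $\E X^2\le\E X\,(\E X+4m)$. The Cauchy--Schwarz inequality gives
\[
\PP(X>0)\ge\frac{\E X}{\E X+4m}\ge\frac{\gamma m^2}{160n}.
\]
Since a label is repeated with probability at least $\pi$, the required bound follows.
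\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\eps_0=c^2/8$, $C=C_0+1$ and $m=\lfloor k/100\rfloor$. Let $n=\Lambda s$ be the largest multiple of $\Lambda$ not exceeding $cm^2/(4\eps)$. If $k_0$ is large enough, then
\[
m^2\le cn,\qquad n\le2^{2k^{1/4}},\qquad cm^2/n\ge4\eps,\qquad s^2=\Omega(Q).
\]
The last estimate allows us to apply Lemma~\ref{l:route} to $F$. Form $\psi$ as above, and obtain $\phi$ from item 1 of Lemma~\ref{l:main}. Its table can be written in time $2^{O(k^2)}$.

Put $\theta=\pi/2+\eps$. If $F$ is satisfiable, Lemma~\ref{l:birthday} gives $\mu(\phi)\le\pi/2+2^{-k^{1/4}}\le\theta$. Otherwise it gives $\mu(\phi)\ge\pi/2+4\eps=\theta+3\eps$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:main}]
Sufficiency is~\eqref{e:brute}. For necessity, let $F$ have $M$ clauses, with $M$ large. We apply Theorem~\ref{t:main} and note that $L=2^{O(k^2)}$.

If $\alpha<4$, take $\eps=\eps_0$ and $k=\lceil M^{1/4}(\log M)^C\rceil$. The supposed algorithm then decides $F$ in time $\exp(M^{\max(\alpha,2)/4+o(1)})$.

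If $\beta<2$, take $k=\lceil(\log M)^5\rceil$ and $\eps=1/\lceil M^{1/2}(\log M)^C\rceil$. It then decides $F$ in time $\exp(M^{\beta/2+o(1)})$. Both conclusions contradict the hypothesis.
\end{proof}

\subsection{Proof of Theorem~\ref{t:fixed}}

We reduce from the following problem.

\begin{thm}[Gottesman and Irani~\cite{GI}]\label{t:GI}
There are a finite set $\mathcal T$ of tiles, relations $\mathcal H,\mathcal V\subseteq\mathcal T^2$ and a tile $t_1$ for which the following problem is $\NEXP$-complete. Given $N$ in binary, decide whether the $N\times N$ grid has a tiling in which horizontally adjacent pairs lie in $\mathcal H$, vertically adjacent pairs lie in $\mathcal V$, and all four corners carry $t_1$.
\end{thm}

We may assume $N\ge3$. Fix $q$ and a surjection $\{0,1\}^q\to\{0,1\}^2\times\mathcal T$. A $q$-colouring then specifies two relations $\preceq$ and $S$, and a tile $\tau(x,y)$ for each ordered pair of distinct elements. Extend $\preceq$ reflexively. Write $x\approx y$ if $x\preceq y$ and $y\preceq x$, and write $x\prec y$ if $x\preceq y$ and $x\not\approx y$. Call the colouring \emph{admissible} if the following hold.
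\begin{enumerate}
\item[(A1)] The relation $\preceq$ is a total preorder.
\item[(A2)] If $S(x,y)$, then $x\not\approx y$. If also $x\prec y$, no $z$ satisfies $x\prec z\prec y$. If also $y\prec x$, no $z$ satisfies $z\prec y$ or $x\prec z$.
\item[(A3)] The tile $\tau(x,y)$ depends only on the $\approx$-classes of $x$ and $y$.
\item[(A4)] If $S(x,x')$, $x\prec x'$ and $y\notin\{x,x'\}$, then $(\tau(x,y),\tau(x',y))\in\mathcal H$ and $(\tau(y,x),\tau(y,x'))\in\mathcal V$.
\item[(A5)] If $S(x,x')$ and $x'\prec x$, and each of the distinct elements $y,y'$ is equivalent to $x$ or to $x'$, then $\tau(y,y')=t_1$.
\end{enumerate}
A colouring of at least four elements is admissible if and only if its restriction to every 4-set is admissible.

Set $\rho=1/(100N^3)$, $\eta=\rho^2$, $R=10/\eta^2$ and $K=8R^4$. On colourings of $[4]$ define
\begin{align*}
\Psi={}&K\,\one[\text{not admissible}]+\one[1\approx2]-\one[S(1,2)]\\
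&+\big(\one[1\approx2]-\tfrac1N\big)\big(\one[3\approx4]-\tfrac1N\big).
\end{align*}

\begin{lem}\label{l:tile}
If the $N\times N$ grid can be tiled, then $\Psi(\mathcal M_\chi)=0$ for some $\chi:[N]^2\to\{0,1\}^q$. Otherwise $\Psi(\mathcal M)\ge\eta$ for every model $\mathcal M$.
\end{lem}

\begin{proof}
For a model, let $v$ be the probability that $[4]$ is not admissible, and put $w=\PP(1\approx2)$ and $\sigma=\PP(S(1,2))$. By independence on disjoint sets,
\begin{equation}\label{e:Psi}
\Psi(\mathcal M)=Kv+(w-\sigma)+(w-1/N)^2.
\end{equation}
Given a tiling, let $\chi(a,a')$ record whether $a\le a'$, whether $a'\equiv a+1\pmod N$, and the tile at $(a,a')$. Then $v=0$ and $w=\sigma=1/N$.

Conversely, suppose that $\Psi(\mathcal M)<\eta$. Then $v<2/K$, so the colouring of $[R]$ is admissible with probability at least $3/4$. Consider the proportions of ordered pairs of distinct elements of $[R]$ that satisfy $\approx$ and $S$. Each has variance at most $1/R$, since disjoint pairs are independent. By Chebyshev's inequality, each is within $\eta$ of its mean with probability at least $9/10$. Fix an admissible colouring of $[R]$ for which both estimates hold.

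Let its classes, in increasing order, have proportions $p_1,\dots,p_J$, with indices taken modulo $J$. Put $\tilde w=\sum_ap_a^2$, and let $\tilde\sigma R^2$ be the number of $S$-pairs. Then $|\tilde w-w|\le2\eta$ and $|\tilde\sigma-\sigma|\le2\eta$. By (A2), every $S$-pair goes from a class to the cyclically next class. Hence
\[
\tilde\sigma\le\sum_ap_ap_{a+1}\le\tilde w.
\]
Thus $w-\sigma\ge-4\eta$, and~\eqref{e:Psi} yields
\[
\tilde w-\tilde\sigma\le5\eta,\qquad|\tilde w-1/N|\le3\rho.
\]
In particular, $\sum_a(p_a-p_{a+1})^2\le10\eta$, so consecutive proportions differ by at most $4\rho$.

The largest proportion is at least $\tilde w\ge1/(2N)$. Every class within cyclic distance $4N$ of the largest one therefore has proportion at least $1/(2N)-16N\rho>1/(4N)$. It follows that $J<4N$, that every $p_a$ exceeds $1/(4N)$, and that any two of the $p_a$ differ by at most $16N\rho$. Both $1/J$ and $\tilde w$ are weighted averages of the $p_a$. So
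\[
|1/J-1/N|\le19N\rho<1/(4N^2),
\]
which forces $J=N$.

For every $a$ there is an $S$-pair from class $a$ to class $a+1$. Otherwise we would have $\tilde w-\tilde\sigma\ge p_ap_{a+1}>1/(16N^2)>5\eta$. Each class has at least three elements. By (A3), the function $\tau$ assigns a tile to each ordered pair of classes, and by (A4) and (A5) this is a valid tiling.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:fixed}]
For membership in $\NEXP$, guess a structure on $\max\{k,\lceil k^2/\eps\rceil\}$ vertices and check that the average of $\phi$ on it is negative. This is correct by Lemma~\ref{l:sample}.

For hardness, apply item 2 of Lemma~\ref{l:main} to $\psi=(\Psi-\eta)/(2K)$, which takes values in $[-1,1]$. The resulting $k$ does not depend on $N$, and any larger $k$ works by ignoring the extra vertices. Put $\eps=\min\{1/2,\ \kappa N^{-8q}\eta/(8K)\}$. By Lemma~\ref{l:tile}, we have $\mu(\phi)\le-4\eps$ if a tiling exists, and $\mu(\phi)\ge0$ otherwise. The test $\phi/2+\eps$ and the margin $\eps$ form the required instance. Both are computed in time polynomial in $\log N$.
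\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:cert}]
By guessing a certificate, a nondeterministic machine can recognize the ``No'' instances in Theorem~\ref{t:fixed}. Certificates of length polynomial in $|\phi|+1/\eps$ would therefore give $\coNEXP\subseteq\NEXP$, and hence equality of the two classes. Certificates of length polynomial in $|\phi|+\log(1/\eps)$ would give $\NEXP=\coNEXP\subseteq\mathsf{NP}$. This contradicts the nondeterministic time hierarchy theorem.
\end{proof}

\section{Proof of Main Lemma~\ref{l:main}}\label{s:4}

\subsection{Prescribing degrees}

Both parts of the proof recognize points of the intended host by their degrees. One additional atom lets us choose these degrees freely.

\begin{lem}\label{l:deg}
Let $W'$ be a kernel on $\Omega'$, and let $D:\Omega'\to[0.1,0.9]$ be measurable with mean $\bar D$. Scale $\Omega'$ to measure $0.1$ and add an atom $z$ of measure $0.9$. Then $W'$ extends to a kernel $W$ with $d(x)=D(x)$ for all $x\in\Omega'$ and
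\[
d(z)=(5-\bar D)/9\in[0.45,0.55].
\]
\end{lem}

\begin{proof}
For $x\in\Omega'$, let $e(x)\in[0,0.1]$ be the contribution of $\Omega'$ to the degree of $x$. Put $W(x,z)=(D(x)-e(x))/0.9$, which lies in $[0,1]$.

For tournaments, $W(z,z)=1/2$, and the value of $d(z)$ follows because the average degree is $1/2$. For graphs, $W(z,z)$ is free. Varying it gives $d(z)$ any value in $[0.1,0.9]$.
\end{proof}

\subsection{Decoding labels: proof of item 1}

Put $b=\lceil2k^{1/4}\rceil$, $\ell=\lfloor k/2\rfloor$ and $d_j=0.6+j/(5b)$ for $j\in[b]$. Identify $[n]$ with a subset of $\{0,1\}^b$.

\medskip\noindent\emph{The test.} Given a structure $G$ on $[k]$, call $1,\dots,\ell$ the \emph{reference} vertices. For any vertex $i$, let $\hat d(i)$ be the average of $G(i,r)$ over the reference vertices $r\ne i$. For $j\in[b]$, let $r_j$ be the first reference vertex satisfying
\[
|\hat d(r_j)-d_j|<1/(20b).
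\]
Call a non-reference vertex $i$ \emph{working} if $\hat d(i)<1/4$. Its label is $(G(i,r_1),\dots,G(i,r_b))$ if this string lies in $[n]$, and is $1$ otherwise.

If some $r_j$ does not exist, or there are fewer than $m$ working vertices, put $\phi(G)=1$. Otherwise let $\phi(G)$ be the value of $\psi$ on the first $m$ working vertices.

\medskip\noindent\emph{The lower bound.} Let $W$ be any kernel. Condition on the reference points and on the structure that they span. This determines the $r_j$, and we may assume that they all exist.

For a non-reference vertex, consider its point together with its $\ell$ bits to the reference vertices. These data are independent and identically distributed in $\Omega\times\{0,1\}^\ell$. They determine whether the vertex is working, and also its label. Given all these data, the bits between non-reference vertices are sampled independently according to $W$.

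Now condition also on the set of working vertices. If it has at least $m$ elements, the first $m$ form a sample from an $n$-labelled kernel. This kernel is $W$ lifted to the working part of $\Omega\times\{0,1\}^\ell$, with the conditional measure. So the conditional expectation of $\phi$ is at least $\mu^{\rm lab}(\psi)$. In the remaining cases $\phi=1\ge\mu^{\rm lab}(\psi)$. Hence $\mu(\phi)\ge\mu^{\rm lab}(\psi)$.

\medskip\noindent\emph{The upper bound.} Let $W_0$ be an $n$-labelled kernel on $\Omega_0$. Form $\Omega'$ from $\Omega_0$, scaled to measure $1/2$, and atoms $y_1,\dots,y_b$ of measure $1/(2b)$ each. Let $W'$ agree with $W_0$ on $\Omega_0^2$. Let $W'(x,y_j)$ be the $j$-th bit of the label of $x$, and put $W'(y_i,y_j)=1/2$. Apply Lemma~\ref{l:deg} with $D=0.1$ on $\Omega_0$ and $D(y_j)=d_j$, obtaining a kernel $W$.

In a $k$-vertex sample of $W$, consider three events:
\begin{itemize}
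\item $|\hat d(i)-d(x_i)|<1/(20b)$ for every $i$;
\item every $y_j$ occurs among the reference points;
\item at least $m$ non-reference points lie in $\Omega_0$.
\end{itemize}
The expected number of points in the third event is at least $k/40$. By Hoeffding's inequality, the probability that one of the three events fails is at most
\[
2k\,e^{-(\ell-1)/(200b^2)}+b\,e^{-\ell/(20b)}+e^{-\Omega(k)}=e^{-\Omega(\sqrt k)}\le2^{-k^{1/4}}.
\]

Suppose that all three hold. Every point other than $y_j$ has degree at distance at least $1/(5b)$ from $d_j$, so $r_j$ exists and its point is $y_j$. The working vertices are exactly the non-reference vertices in $\Omega_0$, and their labels are decoded correctly. Given only the third event, the first $m$ non-reference vertices in $\Omega_0$ form a sample of $W_0$. Therefore $\phi(W)\le\psi(W_0)+2^{-k^{1/4}}$. Taking the infimum over $W_0$ proves item 1. \qed

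\subsection{Decoding colours: proof of item 2}

When $k$ is fixed, degrees cannot be estimated accurately. We use exact nonnegative weights instead.

Let $I=\{0,1,\dots,2q\}$. Put $d_i=0.6+i/(10q)$ for $i\in I$, and put $d_*=43/90$. For any kernel define
\[
w_i(x)=\prod_{j\in(I\cup\{*\})\setminus\{i\}}\big(d(x)-d_j\big)^2\ge0.
\]

\medskip\noindent\emph{The test.} There are four tuples $(u^a_i)_{i\in I}$ of \emph{principal} vertices, indexed by $a\in[4]$. Each principal vertex $u=u^a_i$ has two private auxiliary vertices $v_j,v_j'$ for each $j\in(I\cup\{*\})\setminus\{i\}$. Thus $k=4(2q+1)(4q+3)$. Put
\[
\omega(u)=\prod_j\big(G(u,v_j)-d_j\big)\big(G(u,v_j')-d_j\big).
\]
Colour each ordered pair $(a,a')$ of distinct elements of $[4]$ by the string $\big(G(u^a_i,u^{a'}_{q+i})\big)_{i\in[q]}$, and call this colouring $\Gamma$. Define
\[
\phi(G)=\psi(\Gamma)\prod_{a\in[4]}\Big(\prod_{i\in I}\omega(u^a_i)\prod_{i=1}^{2q}G(u^a_0,u^a_i)\Big).
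\]
Then $|\phi|\le1$, and $\phi$ can be computed from $\psi$ in polynomial time.

\medskip\noindent\emph{Arbitrary hosts.} Let $W$ be any kernel, and condition on the principal points. The weights $\omega(u)$, the bits within the tuples and the bits between the tuples are then independent. If $u=u_i^a$ has point $x$, then $\omega(u)$ has conditional mean $w_i(x)$. Put
\[
h(x_0,\dots,x_{2q})=\prod_{i\in I}w_i(x_i)\prod_{i=1}^{2q}W(x_0,x_i),\qquad Z=\int h.
\]
If $Z=0$, then $\phi(W)=0$. Otherwise draw an infinite sequence of independent tuples with density $h/Z$. Sample the bits between different tuples according to $W$, and colour pairs of tuples by the rule above. This defines a model $\mathcal M_W$, and
\begin{equation}\label{e:Z}
\phi(W)=Z^4\,\psi(\mathcal M_W).
\end{equation}
Part (a) follows.

\medskip\noindent\emph{The intended host.} Given $\chi$, let $\Omega'=I\times[N]$ with the uniform measure. Set
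\begin{align*}
W'\big((0,a),(i,a')\big)&=\one[a=a']&&(1\le i\le2q),\\
W'\big((i,a),(q+i,a')\big)&=\chi(a,a')_i&&(1\le i\le q),
\end{align*}
and give the value $1/2$ to all pairs not determined by these rules. Apply Lemma~\ref{l:deg} with $D(i,a)=d_i$. Here $\bar D=0.7$, so $d(z)=d_*$.

In the resulting kernel $W$, the function $w_i$ vanishes outside $\{i\}\times[N]$. On that set it equals a positive rational depending only on $i$ and $q$. Hence $h$ is supported on the $N$ tuples $((0,a),\dots,(2q,a))$, and it is constant there. It follows that $\mathcal M_W=\mathcal M_\chi$ and $Z=\kappa_0N^{-2q}$, where $\kappa_0$ is a positive rational depending only on $q$. By~\eqref{e:Z}, part (b) holds with $\kappa=\kappa_0^4$. \qed

\appendix
\section{Proof of Lemma~\ref{l:route}}\label{s:A}

We use Dinur's nearly linear PCP theorem~\cite[Theorem 8.1]{D}, followed by the standard linear-size reduction to bounded occurrence~\cite{PY}.

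\begin{thm}\label{t:pcp}
There are constants $C_0,B\in\mathbb N$ and a rational $\gamma_0\in(0,1]$, and a polynomial-time map taking a 3-CNF formula $F$ with $M\ge2$ clauses to a 3-CNF formula $F'$, such that the following hold. The formula $F'$ has at most $C_0M(\log M)^{C_0}$ clauses, and each variable occurs in it at most $B$ times. If $F$ is satisfiable, then so is $F'$. Otherwise every assignment violates at least a $\gamma_0$ fraction of the clauses of $F'$.
\end{thm}

By repeating literals and enlarging $B$, we may assume that each clause has exactly three occurrences of variables. By taking disjoint copies of $F'$, we may assume that it has between $s^2/2$ and $s^2$ clauses. It then has at most $3s^2$ variables.

The label set is the disjoint union of three copies $A_1,A_2,A_3$ of $\mathbb Z_s$, a set $U$ of size $s$, a set $V$ of size $3s$, and a set $Y$ of size $4Bs$. Thus $n=\Lambda s$ with $\Lambda=4B+7$.

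Assign distinct pairs $(u,v)\in U\times V$ to the variables. Assign distinct triangles $(i,j,i+j)\in A_1\times A_2\times A_3$ to the clauses. These triangles are pairwise edge-disjoint. Assign the three occurrences in each clause to the three sides $(a,b)$ of its triangle, oriented cyclically.

For each occurrence, draw an edge from the label $a$ of its side to the label $u$ of its variable. In the resulting multigraph, labels in $A_1\cup A_2\cup A_3$ have degree at most $s$, and labels in $U$ have degree at most $3Bs$. Its edges can therefore be properly coloured, greedily, with the elements of $Y$.

Impose the following constraints on a structure $G$.
\begin{itemize}
\item For each clause, the three bits $G(a,b)$ on its triangle, read as the values of its variables, must satisfy it.
\item For each occurrence, with side $(a,b)$, variable pair $(u,v)$ and colour $y$, require
\[
G(a,b)=G(a,y),\qquad G(a,y)=G(u,y),\qquad G(u,y)=G(u,v).
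\]
These are constraints on $\{a,b,y\}$, $\{a,u,y\}$ and $\{u,v,y\}$, respectively.
\end{itemize}
Each of the pairs $\{a,b\}$, $\{a,y\}$ and $\{u,y\}$ belongs to only one occurrence, so all these triples are distinct. Each label in $V$ is used by at most $Bs$ occurrences, and each colour by at most $s$. Together with the degree bounds above, this shows that every label lies in at most $6Bs\le2n$ constraints.

Given a satisfying assignment, give each variable pair the value of its variable, and copy that value to the three private pairs of each of its occurrences. Any structure with these bits violates no constraint.

Conversely, a structure $G$ defines an assignment through the bits $G(u,v)$. If this assignment violates a clause, then $G$ violates one of the ten constraints belonging to that clause. Different clauses have disjoint sets of constraints. So if $F$ is unsatisfiable, $G$ violates at least $\gamma_0s^2/2$ constraints. The lemma holds with $\gamma=\gamma_0/(2\Lambda^2)$. \qed

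\end{document}
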